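\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\om}{\omega}
\newcommand{\HD}{\dim_{\mathcal H}}
\newcommand{\Pres}{\mathrm P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Bowen's formula on Carnot groups by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chousionis, Tyson and Urba\'nski: the Hausdorff dimension of the limit set of a finitely irreducible conformal graph directed Markov system on a Carnot group equals Bowen's parameter, and is the supremum of the dimensions of the finite subsystems. The alphabet may be infinite. In place of the thermodynamic formalism we use one volume comparison, which bounds the number of words of a given length and size.
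\end{abstract}

\maketitle

\section*{Introduction}

In this note we reprove Bowen's formula for conformal graph directed Markov systems (GDMS) on Carnot groups. The formula expresses the Hausdorff dimension of a limit set as the parameter at which a pressure function ceases to be positive. It originates with Moran \cite{Mor} and Bowen \cite{Bow}, and was extended to Euclidean systems with countable alphabets by Mauldin and Urba\'nski \cite{MU1}, \cite{MU2}. The Carnot group version, Theorem \ref{main} below, is the main result of the monograph of Chousionis, Tyson and Urba\'nski \cite[Section 7.2]{CTU}. We prove it under the same hypotheses and from the same outside input, the classification of conformal maps. No result proved in \cite{CTU} is used.

The proof in \cite{CTU} has four stages. Koebe-type theorems and chains of balls control the shapes of the images of the maps. For a finite alphabet, a fixed point theorem yields an eigenmeasure of the dual Perron--Frobenius operator, which is shown to be a Gibbs state. A stopping time argument shows that its projection is Ahlfors regular. Finally, the pressure of an infinite system is approximated by the pressures of its finite subsystems.

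We need none of these stages. Let $H$ be the supremum of the dimensions of the finite subsystems. Words of a common length whose contraction ratios are close to $r$ generate almost homogeneous iterated function systems. These have dimension at most $H$, and testing this against the uniform measure shows that there are $O(r^{-H})$ such words. Summing over dyadic values of $r$ bounds the partition functions at every exponent $t>H$. This is the whole of the difficult inequality, for finite and infinite alphabets alike.

The ingredients have a history. The volume comparison is that of Moran \cite{Mor} and Hutchinson \cite{Hut}. Bounding the number of pieces of size $r$ in terms of a dimension which is not yet known is Falconer's implicit method \cite{Fal}. Selecting many maps of a single scale and iterating them is an idea used by Bishop and Jones \cite{BJ} for Kleinian groups and by Peres and Shmerkin \cite[Proposition 6]{PS} for self-similar sets; see also \cite{Far} for finite graph directed systems. Proofs of Bowen's formula without transfer operators are also known. Rajala and Vilppolainen \cite{RV} treat finite alphabets in metric spaces, using a Frostman lemma on the symbol space and stopping times. Closest to our argument is the work of Rempe-Gillen and Urba\'nski \cite{RU} on non-autonomous Euclidean systems, extended to graph directed systems by Atnip \cite{Atn}. It combines volume estimates for a sequence of weighted measures with approximation by subsystems whose derivatives are balanced. Our contribution is to observe that the word count of Proposition \ref{count} makes both the weighted measures and the approximation of pressure unnecessary.

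The note is organized as follows. Section \ref{sec:carnot} states the facts which we quote about Carnot groups and their conformal maps. Section \ref{sec:gdms} defines the systems and derives a distortion estimate. Section \ref{sec:dim} contains the counting argument and the theorem.

\section{Carnot groups and conformal mappings}\label{sec:carnot}

In this section we fix notation and recall the classification of conformal maps.

\subsection{Metrics and measure}
Let $\G$ be a Carnot group with neutral element $o$ and homogeneous dimension $Q$. Let $d$ be a \emph{homogeneous metric} on $\G$, that is, a continuous left invariant metric which scales linearly under the dilations. We write $B(p,r)$ for closed balls, $\cH^t$ for Hausdorff measures and $\HD$ for Hausdorff dimension. The measure $|\cdot|:=\cH^Q$ is a Haar measure (see for instance \cite{Mon}). Hence, for some $0<c_0<\infty$,
\begin{equation}\label{ball}
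|B(p,r)|=c_0r^Q \qquad\text{for all $p\in\G$ and $r>0$.}
\end{equation}
By the definition of Hausdorff measure, a map $\psi:U\to\G$ with $d(\psi(p),\psi(q))\ge b\,d(p,q)$ for all $p,q\in U$ satisfies
\begin{equation}\label{volume}
|\psi(U)|\ge b^Q|U|.
\end{equation}

\subsection{Conformal mappings}
A \emph{similarity} is a map which multiplies all distances by a positive constant. As in \cite{CTU}, a homeomorphism between domains of $\G$ is called \emph{conformal} in each of the following three settings.
\begin{itemize}
\item[(a)] $\G$ is an Iwasawa group, $d$ is its gauge metric, and the map is $1$-quasiconformal.
\item[(b)] $\G$ is not an Iwasawa group, $d$ is the Carnot--Carath\'eodory metric, and the map is $1$-quasiconformal.
\item[(c)] $\G$ and $d$ are arbitrary, and the map is a similarity.
\end{itemize}
The Iwasawa groups are the complex and quaternionic Heisenberg groups and the first octonionic Heisenberg group; we also admit $\R^n$ with the Euclidean metric. In (a) and (b) the topological dimension is at least three, as the next theorem requires. For lower dimensions see Remark \ref{low}.

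\begin{theorem}[Liouville's theorem]\label{liouville}
In setting {\rm(b)} every conformal map is a similarity. In setting {\rm(a)} every conformal map is the restriction of an element $f$ of the M\"obius group of $\G\cup\{\infty\}$. If $f$ fixes $\infty$, it is a similarity. Otherwise $f(p)=g(\cJ(a^{-1}p))$, where $a=f^{-1}(\infty)$, $g$ is a similarity, and the inversion $\cJ$ satisfies
$$
d(\cJ(p),\cJ(q))=\frac{d(p,q)}{d(p,o)\,d(q,o)}\qquad\text{for $p,q\in\G\setminus\{o\}$.}
$$
\end{theorem}

The classification is \cite[Theorem 4.1]{CO} together with the smoothness of $1$-quasiconformal maps \cite{CC}; earlier cases are in \cite{Geh} and \cite{KR}. The factorization is the Bruhat decomposition, and for the inversion identity see \cite{CDKR}.

Thus, in all three settings, compositions of conformal maps are conformal. Moreover, if a conformal map $f:W\to\G$ is not a similarity, there are $\rho>0$ and $a\in\G\setminus W$ such that
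\begin{equation}\label{mobius}
\frac{d(f(p),f(q))}{d(p,q)}=\frac{\rho}{d(p,a)\,d(q,a)}\qquad\text{for all distinct $p,q\in W$.}
\end{equation}
In either case the \emph{stretch factor}
$$
\|Df(p)\|:=\lim_{q\to p}\frac{d(f(p),f(q))}{d(p,q)}
$$
exists. In settings (a) and (b) it is the operator norm of the horizontal differential, as one sees by letting $q$ tend to $p$ along horizontal lines.

\section{Conformal graph directed Markov systems}\label{sec:gdms}

In this section we recall the systems studied in \cite{CTU}, and show that all compositions of their maps are similarities up to a bounded factor.

\subsection{Definitions}
Let $(E,V)$ be a directed multigraph with countably many edges and finitely many vertices, and let $i,t:E\to V$ give the initial and terminal vertices. Let $A:E\times E\to\{0,1\}$ be a matrix such that $A_{ee'}=1$ implies $t(e)=i(e')$. A word $\om$ in the alphabet $E$ is \emph{admissible} if $A_{\om_j\om_{j+1}}=1$ for all consecutive letters. We write $E_A^n$, $E_A^*$ and $E_A^\N$ for the sets of admissible words of length $n$, of finite length and of infinite length.

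\begin{definition}
A \emph{Carnot conformal GDMS} $\cS$ consists of the above data, nonempty compact connected sets $X_v=\overline{\Int X_v}$, domains $W_v$ with $X_v\subset W_v\subset\G$, and conformal maps $\phi_e$ from $W_{t(e)}$ into $W_{i(e)}$, subject to two conditions.
\begin{itemize}
\item[(i)] For some $s\in(0,1)$, each $\phi_e$ restricts to an $s$-Lipschitz map $X_{t(e)}\to X_{i(e)}$.
\item[(ii)] (\emph{Open set condition}) The sets $\phi_e(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\end{itemize}
The system is \emph{finitely irreducible} if there is a finite set $\Phi\subset E_A^*$ such that for all $e,e'\in E$ the word $e\lambda e'$ is admissible for some $\lambda\in\Phi$.
\end{definition}

We may and do assume that the words in $\Phi$ are nonempty: fix a letter $e_0$, and replace $\Phi$ by the set of admissible words $\alpha e_0\beta$ with $\alpha,\beta\in\Phi$.

For $\om\in E_A^n$, $n\ge1$, put $i(\om)=i(\om_1)$, $t(\om)=t(\om_n)$ and $\phi_\om=\phi_{\om_1}\circ\dots\circ\phi_{\om_n}$. Let $r_\om$ be the least Lipschitz constant of $\phi_\om$ on $X_{t(\om)}$, so that
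\begin{equation}\label{contract}
0<r_\om\le s^n.
\end{equation}
For $\om\in E_A^\N$ the nested compact sets $\phi_{\om_1\dots\om_n}(X_{t(\om_n)})$ shrink to a point $\pi(\om)$. The \emph{limit set} is $J_\cS=\pi(E_A^\N)$, and for $F\subset E$ we put $J_F=\pi(E_A^\N\cap F^\N)$. Since $V$ is finite, these sets have the same dimensions whether we view them in $\G$ or in the disjoint union of the sets $X_v$.

\begin{remark}\label{osc}
Conformal maps are open, so $\phi_\om(\Int X_{t(\om)})\subset\Int X_{i(\om)}$. For fixed $n$ the sets $\phi_\om(\Int X_{t(\om)})$, $\om\in E_A^n$, are pairwise disjoint. Indeed, the common prefix of two distinct words can be cancelled by injectivity, and then (ii) applies to the first remaining letters.
\end{remark}

\subsection{Bounded distortion}
Following \cite{CTU}, fix compact neighborhoods $S_v\subset W_v$ of the sets $X_v$, and let $\|D\phi_\om\|_\infty$ be the maximum of $\|D\phi_\om(p)\|$ over $p\in S_{t(\om)}$. Put $M=\max_v\diam S_v$. The next proof is the computation used for derivatives in \cite[Section 3.1]{CTU}, applied to difference quotients as well.

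\begin{lemma}\label{distortion}
There is $K\ge1$ such that, for all nonempty $\om\in E_A^*$ and all $p,q\in X_{t(\om)}$,
$$
d(\phi_\om(p),\phi_\om(q))\ge K^{-1}r_\om\,d(p,q)
\qquad\text{and}\qquad
K^{-1}r_\om\le\|D\phi_\om\|_\infty\le Kr_\om .
$$
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that every $W_v$ contains the $\eta$-neighborhood of $S_v$, and let $K=(1+M/\eta)^2$. Fix $\om$ and let $v=t(\om)$. On $S_v\times S_v$ define $R(p,q)=d(\phi_\om(p),\phi_\om(q))/d(p,q)$ for $p\ne q$, and $R(p,p)=\|D\phi_\om(p)\|$. Both $r_\om$ and $\|D\phi_\om\|_\infty$ lie between $\inf R$ and $\sup R$, so it suffices to show that $\sup R\le K\inf R$.

If $\phi_\om$ is a similarity, $R$ is constant. Otherwise $R$ is given by the right hand side of \eqref{mobius}, with $a\notin W_v$. For $p,p'\in S_v$ we have $d(p,a)\ge\eta$, whence
$$
d(p',a)\le d(p,a)+M\le(1+M/\eta)\,d(p,a).
$$
Applying this in each of the two variables of $R$ gives the claim.
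\end{proof}

\begin{remark}\label{low}
The classification on which \cite{CTU} relies does not cover $\R$ and $\R^2$, although similarities of these spaces fall under (c). Lemma \ref{distortion}, and with it everything below, also holds for holomorphic and antiholomorphic maps in $\R^2$. Indeed, by Koebe's theorem the univalent functions on $W_v$ with $f(z_0)=0$ and $f'(z_0)=1$ at a fixed point $z_0$ form a compact family, and $R$ is positive and continuous in $(f,p,q)$. On $\R$ every $C^1$ diffeomorphism is $1$-quasiconformal, and for nonlinear maps the conclusion of the lemma has to be assumed, as is customary.
\end{remark}

\section{Hausdorff dimension of limit sets}\label{sec:dim}

In this section we count words and deduce Bowen's formula. Throughout, $\cS$ is a finitely irreducible Carnot conformal GDMS and
$$
H:=\sup\{\HD J_F: F\subset E\text{ finite}\}\le Q.
$$

\subsection{Topological pressure and Bowen's parameter}
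The \emph{topological pressure} at $t\ge0$ and \emph{Bowen's parameter} are
$$
\Pres(t)=\limsup_{n\to\infty}\frac1n\log\sum_{\om\in E_A^n}\|D\phi_\om\|_\infty^t,
\qquad
h_\cS=\inf\{t\ge0:\Pres(t)\le0\}.
$$
In \cite{CTU} the pressure is written as a limit, whose existence we shall not need. By Lemma \ref{distortion},
\begin{equation}\label{pressure}
\Pres(t)=\limsup_{n\to\infty}\frac1n\log Z_n(t),
\qquad\text{where } Z_n(t):=\sum_{\om\in E_A^n}r_\om^t.
\end{equation}

\subsection{Counting words}
We first consider finitely many maps with roughly equal contraction ratios.

\begin{lemma}\label{moran}
Let $Y\subset\G$ be compact with nonempty interior $U$, and let $0<r<1\le L$. Suppose that $\psi_1,\dots,\psi_m:Y\to Y$ map $U$ onto pairwise disjoint subsets of $U$, and that
$$
L^{-1}r\,d(p,q)\le d(\psi_j(p),\psi_j(q))\le r\,d(p,q)
$$
for all $j$ and all $p,q\in Y$. Then the limit set $\Lambda$ of these maps satisfies
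$$
m\le L^Q\,r^{-\HD\Lambda}.
$$
\end{lemma}

\begin{proof}
Define $u$ by $m=L^Qr^{-u}$. We must show that $\HD\Lambda\ge u$, and may assume $u>0$. Let $\mu$ be the image of the uniform product measure under the coding map $\{1,\dots,m\}^\N\to\Lambda$.

Fix $x\in\G$ and $k\ge1$, and let $N$ be the number of words $w\in\{1,\dots,m\}^k$ for which $\psi_w(Y)$ meets $B(x,r^k)$. The corresponding sets $\psi_w(U)$ are $\sigma$-compact, pairwise disjoint, and contained in $B(x,(1+\diam Y)r^k)$. By \eqref{volume} each has measure at least $(r/L)^{kQ}|U|$. Hence \eqref{ball} gives $N\le C_0L^{kQ}$, where $C_0=c_0(1+\diam Y)^Q/|U|$. Therefore
$$
\mu(B(x,r^k))\le Nm^{-k}\le C_0\,r^{ku}.
$$
Given $0<\delta\le r$, choose $k$ with $r^{k+1}<\delta\le r^k$ to get $\mu(B(x,\delta))\le C_0r^{-u}\delta^u$. Since $\mu(\Lambda)=1$, every countable cover of $\Lambda$ by sets $T_j$ of diameter at most $r$ has $\sum_j(\diam T_j)^u\ge r^u/C_0$. Thus $\cH^u(\Lambda)>0$.
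\end{proof}

The point of the next estimate is that its constant does not depend on the length of the words.

\begin{proposition}\label{count}
There is $C<\infty$ such that, for all $n\ge1$ and $0<r<1$,
$$
\#\{\om\in E_A^n: r/2<r_\om\le r\}\le C\,r^{-H}.
$$
\end{proposition}

\begin{proof}
Since $\Phi$ is finite, Lemma \ref{distortion} provides $b\in(0,1)$ such that $d(\phi_\lambda(p),\phi_\lambda(q))\ge b\,d(p,q)$ for all $\lambda\in\Phi$ and $p,q\in X_{t(\lambda)}$. Put $L=2K/b$. For $\lambda\in\Phi$ let
$$
\Omega_\lambda=\{\om\in E_A^n: r/2<r_\om\le r\text{ and }\om\lambda\om\text{ is admissible}\}.
$$
Finite irreducibility, applied to the last and first letters of $\om$, shows that each word to be counted lies in some $\Omega_\lambda$. It therefore suffices to prove that $\#\Omega\le L^Qr^{-H}$ for every nonempty finite set $\Omega\subset\Omega_\lambda$, for then we can take $C=L^Q\,\#\Phi$.

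Let $Y=X_{t(\lambda)}$. For $\om\in\Omega$ we have $i(\om)=t(\lambda)$ and $t(\om)=i(\lambda)$, so $\psi_\om:=\phi_\om\circ\phi_\lambda$ maps $Y$ into itself. The words $\om\lambda$ are distinct and of equal length. By Remark \ref{osc}, the sets $\psi_\om(\Int Y)$ are thus pairwise disjoint subsets of $\Int Y$. By Lemma \ref{distortion} and \eqref{contract},
$$
L^{-1}r\,d(p,q)\le K^{-1}r_\om\,b\,d(p,q)\le d(\psi_\om(p),\psi_\om(q))\le r_\om r_\lambda\,d(p,q)\le r\,d(p,q)
$$
for $p,q\in Y$. Lemma \ref{moran} now gives $\#\Omega\le L^Qr^{-\HD\Lambda}$, where $\Lambda$ is the limit set of $\{\psi_\om\}_{\om\in\Omega}$.

Since $\lambda$ is nonempty, every infinite word $\om^1\lambda\om^2\lambda\cdots$ with all $\om^j\in\Omega$ is admissible. Hence $\Lambda\subset J_F$, where $F$ is the finite set of letters occurring in $\lambda$ or in a word of $\Omega$. So $\HD\Lambda\le H$, as required.
\end{proof}

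\subsection{Bowen's formula}
We can now prove the theorem of \cite{CTU}.

\begin{theorem}\label{main}
Every finitely irreducible Carnot conformal GDMS $\cS$ satisfies
$$
h_\cS=\HD J_\cS=\sup\{\HD J_F:F\subset E\text{ finite}\}.
$$
\end{theorem}

\begin{proof}
We show that $h_\cS\le H\le\HD J_\cS\le h_\cS$. The middle inequality holds because $J_F\subset J_\cS$.

Let $t>H$. By \eqref{contract}, each $r_\om$ lies in one of the intervals $(2^{-k-1}s,2^{-k}s]$, $k\ge0$. Proposition \ref{count} gives, for every $n$,
$$
Z_n(t)\le C\sum_{k=0}^\infty(2^{-k}s)^{t-H}<\infty .
$$
This bound is independent of $n$, so $\Pres(t)\le0$ by \eqref{pressure}. Hence $h_\cS\le H$.

The last inequality is the usual covering argument. Suppose that $\Pres(t)\le0$, and let $u>t$. The sets $\phi_\om(X_{t(\om)})$, $\om\in E_A^n$, cover $J_\cS$ and have diameters at most $Mr_\om\le Ms^n$. Moreover,
$$
\sum_{\om\in E_A^n}(Mr_\om)^u\le M^us^{n(u-t)}Z_n(t),
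$$
which tends to zero by \eqref{pressure}. Thus $\cH^u(J_\cS)=0$. Taking the infimum over $u$ and $t$ gives $\HD J_\cS\le h_\cS$.
\end{proof}

\begin{remark}
The argument needs less than bounded distortion. Suppose that the estimates of Lemma \ref{distortion} are known only with a constant $K_n$ for words of length $n$, where $\log K_n=o(n)$. Then \eqref{pressure} still holds, and the constant in Proposition \ref{count} becomes $O(K_n^Q)$. So $Z_n(t)=O(K_n^Q)$ for $t>H$, and Theorem \ref{main} follows as before.
\end{remark}

\begin{remark}
The argument concerns dimension only. It does not produce the conformal measures which are used in \cite{CTU} to study the Hausdorff and packing measures of $J_\cS$ at the exponent $h_\cS$.
\end{remark}

\end{document}
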